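\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\LA}{\mathcal L}
\newcommand{\RA}{\mathcal R}
\newcommand{\EED}{\mathsf{EED}}
\newcommand{\CBC}{\mathsf{CBC}}
\newcommand{\InfSL}{\mathsf{InfSL}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\seq}{\mathbin{;}}
\newcommand{\wcap}{\mathsf{cap}}
\newcommand{\wcup}{\mathsf{cup}}
\newcommand{\act}[3]{\langle #1\xrightarrow{#2}#3\rangle}

\title{On Doctrines, Cartesian Bicategories\\ and Predicate Transformers}
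\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonchi, Santamaria, Seeber and Soboci\'nski proved that cartesian bicategories are reflective in elementary existential doctrines, and equivalent to the doctrines with comprehensive diagonals and unique choice. We give a short, self-contained proof of both statements. It rests on the faithful action of relations on predicates. This action turns the structure of a cartesian bicategory into the operations that define a doctrine, and it also yields the unit, the counit and the triangular equalities.
\end{abstract}

\section{Introduction}

Regular logic, the logic of $\top$, $\wedge$, $=$ and $\exists$, can be described categorically by starting either from predicates or from relations. The first approach goes back to Lawvere's hyperdoctrines~\cite{Law69,Law70} and leads to the \emph{elementary existential doctrines} of Maietti and Rosolini~\cite{MR13,MR15}, where equality and quantification are left adjoints to substitution. The second leads to the \emph{cartesian bicategories} of Carboni and Walters~\cite{CW87}, where the same logic is expressed by inequalities for copying and discarding.

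Bonchi, Santamaria, Seeber and Soboci\'nski~\cite{BSSS} determined how the two are related. The predicates $X\to I$ of a cartesian bicategory $\B$ form a doctrine $\RA(\B)$. Conversely, as remarked in~\cite{MR15}, the binary predicates of a doctrine $P$ form a cartesian bicategory $\LA(P)$. The main result of~\cite{BSSS} is that $\LA\dashv\RA$, that the counit is invertible, and that the adjunction restricts to an equivalence on the doctrines that have comprehensive diagonals and satisfy the Rule of Unique Choice. It was later extended to boolean hyperdoctrines~\cite{BDT24}.

The constructions are easy to state, and the work lies in verifying them. In~\cite{BSSS} the two sides of each law are expanded as predicates. Every identity and every copy contributes equalities, every composite contributes a quantifier, and all of these must then be eliminated. Related accounts introduce a further structure. Lawler~\cite{Lawler} and Nasu~\cite{Nasu} compare fibrations, not necessarily posetal, with cartesian equipments, in the line of Shulman~\cite{Shu08}. Dagnino and Pasquali~\cite{DP24} characterise elementary existential doctrines among relational doctrines. Clingman, Fong and Spivak~\cite{CFS21} work with regular calculi in place of doctrines.

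Our proof uses only the two structures in the statement. We compare relations by what they do to predicates, letting $r$ act by
\[
\varphi(y,u)\;\longmapsto\;\exists y.\,\bigl(r(x,y)\wedge\varphi(y,u)\bigr).
\]
The parameter $u$ makes this action faithful, since acting on the predicate $y=u$ returns $r$. The graph of an arrow acts by substitution, so identities, symmetries, copying and discarding contribute no equalities or quantifiers. The adjointness axioms of a cartesian bicategory become the two adjunctions in the definition of a doctrine, and the two sides of the Frobenius law become the same expression. In $\RA(\B)$ the action is precomposition in $\B$, which gives the counit. We obtain the result of~\cite{BSSS}, with the same categories, functors, unit and counit, as Theorems~\ref{thm:adj} and~\ref{thm:equiv}. Beyond basic monoidal category theory we assume only Fox's theorem, recalled in Section~\ref{sec:cart}.

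The ingredients have a long history. Representing relations by operators is due to J\'onsson and Tarski~\cite{JT51}, and our notation is the diamond of dynamic logic~\cite{HKT00}. Spans act on the predicates of a hyperdoctrine in~\cite{Siq25}, cospans act on the states of a hypergraph category in~\cite{FS19}, and reindexing is expressed as composition with graphs in~\cite{DP24}. Calculating in a doctrine with variables is standard~\cite{Jac99}, and is applied to its relations in, for instance,~\cite{DP26}. Sections~\ref{sec:cart}--\ref{sec:R} contain known material, with proofs included for completeness. Our contribution is the use of the action in Sections~\ref{sec:L}--\ref{sec:equiv}.

\begin{notation}
The composite of $f\colon X\to Y$ and $g\colon Y\to Z$ is $f\seq g$, and identities are written $1$. Functions between posets are composed from right to left, by juxtaposition. Monoidal categories need not be strict, but we omit associators and unitors from formulas unless they are under discussion.
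\end{notation}

\section{Cartesian Categories and Variables}\label{sec:cart}

\begin{definition}\label{def:cart}
A symmetric monoidal category has \emph{coherent comonoids} if each object carries a cocommutative comonoid $\Delta_X\colon X\to X\otimes X$, ${!_X}\colon X\to I$, and
\[
\Delta_{X\otimes Y}=(\Delta_X\otimes\Delta_Y)\seq(1\otimes\sigma\otimes1),\qquad {!_{X\otimes Y}}={!_X}\otimes{!_Y}.
\]
An arrow $f$ is a \emph{map} if $f\seq\Delta=\Delta\seq(f\otimes f)$ and $f\seq{!}={!}$. The category is \emph{cartesian} if all its arrows are maps. A \emph{strict cartesian functor} is a strict monoidal functor between cartesian categories that preserves $\Delta$ and $!$.
\end{definition}

Fox's theorem~\cite{Fox76} says that a cartesian category is the same as a category with chosen finite products: $\otimes$ is the product, $I$ is terminal, $\Delta$ is the diagonal, and the associator, unitors and symmetry are the canonical ones. We then also write $\times$ for $\otimes$.

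A \emph{context} is a finite product with names, called \emph{variables}, for its projections. A \emph{term} of sort $Y$ is an arrow from the context to $Y$. We write $(t,t')$ for the pairing $\Delta\seq(t\times t')$ and $ft$ for $t\seq f$. Any list of variables can be collected into one variable of product sort, and variables of sort $I$ can be omitted.

\section{Elementary Existential Doctrines}\label{sec:eed}

Let $\InfSL$ be the category of posets with finite meets and functions preserving them. Given $P\colon\C\op\to\InfSL$, a predicate $\varphi\in P(Y)$ and a term $t$ of sort $Y$, we write $\varphi(t)$ for the reindexing $P_t(\varphi)$. Thus formulas with variables are just names for elements of the posets $P(U)$.

\begin{definition}\label{def:eed}
Let $\C$ be cartesian. A functor $P\colon\C\op\to\InfSL$ is an \emph{elementary existential doctrine}, or \emph{doctrine} for short, if the following hold.
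\begin{itemize}
\item For each $Y$ there is $\delta=\delta_Y\in P(Y\times Y)$ such that, for every $e=1_U\times\Delta_Y$, a left adjoint to $P_e$ is given by
\[
(\exists_e\varphi)(u,y,y')=\varphi(u,y)\wedge\delta(y,y').
\]
\item For each projection $\pi\colon U\times Y\to U$, the function $P_\pi$ has a left adjoint $\exists_\pi$, also written $\exists y$. These adjoints satisfy the \emph{Beck--Chevalley condition} $P_f\,\exists_\pi=\exists_\pi\,P_{f\times1_Y}$ for all $f\colon U'\to U$, and \emph{Frobenius reciprocity}:
\[
\exists y.\,\bigl(\psi(u)\wedge\varphi(u,y)\bigr)=\psi(u)\wedge\exists y.\,\varphi(u,y).
\]
\end{itemize}
\end{definition}

\begin{remark}
Reindexing along an isomorphism is an order isomorphism. Hence the order and bracketing of variables do not matter, and any variable of a context can be quantified. Hence also the Beck--Chevalley condition extends to all pullbacks of projections, as required in~\cite{BSSS}: each is isomorphic to a square with sides $f$ and $f\times1_Y$. In terms of variables, the condition says that substitution for free variables, including the addition of unused ones, commutes with $\exists y$. We use it in this form without further mention.
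\end{remark}

\begin{lemma}\label{lem:rules}
For terms $t,t'$ of sort $Y$ in a context $u$, the following hold.
\begin{enumerate}
\item[(i)] $\exists y.\exists z.\,\varphi(u,y,z)=\exists(y,z).\,\varphi(u,y,z)=\exists z.\exists y.\,\varphi(u,y,z)$.
\item[(ii)] $\varphi(u,t)\le\exists y.\,\varphi(u,y)$.
\item[(iii)] $\delta_Y$ is the least $\psi\in P(Y\times Y)$ with $\psi(y,y)=\top$, and $\delta(t,t')=\delta(t',t)$.
\item[(iv)] $\exists y.\,\bigl(\delta(t,y)\wedge\varphi(u,y)\bigr)=\varphi(u,t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Left adjoints compose and are unique.

(ii) Reindex the unit $\varphi\le P_\pi\exists_\pi\varphi$ along $(1_U,t)$.

(iii) Taking $U=I$ in Definition~\ref{def:eed} gives $\delta=\exists_\Delta\top$, which is the first claim. Applying it to $\psi(y,y')=\delta(y',y)$ gives $\delta(y,y')\le\delta(y',y)$. Now substitute $(t,t')$ and $(t',t)$.

(iv) Let $p$ be the projection $(u,y,y')\mapsto(u,y')$. Since $e\seq p=1$, the composite $\exists_p\exists_e$ is left adjoint to the identity, so it is the identity. That is, $\exists y.\,(\varphi(u,y)\wedge\delta(y,y'))=\varphi(u,y')$. Substitute $t$ for $y'$ and use (iii).
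\end{proof}

We call (iv) the \emph{one-point rule}. By (iii) it applies to either argument of $\delta$.

\begin{definition}
A morphism from a doctrine $P$ on $\C$ to a doctrine $Q$ on $\D$ is a pair $(F,b)$ of a strict cartesian functor $F\colon\C\to\D$ and a natural transformation $b\colon P\to Q\circ F\op$ of $\InfSL$-valued functors, such that $b(\delta_Y)=\delta_{FY}$ and $b\,\exists_\pi=\exists_{F\pi}\,b$. With componentwise composition, this defines the category $\EED$.
\end{definition}

\begin{lemma}\label{lem:iso}
Let $F$ be strict cartesian and let $b_X\colon P(X)\to Q(FX)$ be a natural family of order isomorphisms. Then $(F,b)$ is a morphism in $\EED$, and it is invertible if and only if $F$ is.
\end{lemma}
\begin{proof}
Meets, the adjoints $\exists_\pi$ and, by Lemma~\ref{lem:rules}(iii), the elements $\delta$ are determined by the order and by reindexing along projections and diagonals. So $b$ preserves them. If $F$ is invertible, the same argument applies to $F^{-1}$ and the inverses of the $b_X$. The converse is immediate.
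\end{proof}

\section{Cartesian Bicategories}\label{sec:cbc}

As in~\cite{BSSS}, the Frobenius law is part of the definition. The facts in this section go back to~\cite{CW87}.

\begin{definition}\label{def:cbc}
A \emph{cartesian bicategory} is a poset-enriched symmetric monoidal category $\B$ with coherent comonoids that satisfies the following conditions.
\begin{enumerate}
\item The arrows $\Delta_X$ and $!_X$ have right adjoints $\nabla_X$ and $!^*_X$:
\[
1\le\Delta\seq\nabla,\qquad\nabla\seq\Delta\le1,\qquad 1\le{!}\seq{!^*},\qquad{!^*}\seq{!}\le1.
\]
\item The Frobenius law holds: $(\Delta\otimes1)\seq(1\otimes\nabla)=\nabla\seq\Delta=(1\otimes\Delta)\seq(\nabla\otimes1)$.
\item Every arrow $r$ is a lax comonoid homomorphism: $r\seq\Delta\le\Delta\seq(r\otimes r)$ and $r\seq{!}\le{!}$.
\end{enumerate}
The category $\CBC$ has as morphisms the strict monoidal functors preserving the order, $\Delta$, $!$, $\nabla$ and $!^*$.
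\end{definition}

\begin{remark}\label{rem:frob}
Right adjoints are unique, so taking right adjoints in the comonoid laws shows that $(\nabla,{!^*})$ is a commutative monoid. Conjugation by $\sigma_{X,X}$ therefore fixes $\nabla\seq\Delta$ and exchanges the two outer terms of the Frobenius law. Thus, given condition 1, either equation of condition 2 implies the other.
\end{remark}

\begin{lemma}\label{lem:maps}
In a cartesian bicategory $\B$ we have ${!_I}=1$ and, up to unitors, $\Delta_I=\nabla_I=1$. The maps of $\B$ form a cartesian category $\Map(\B)$.
\end{lemma}
\begin{proof}
Every isomorphism $\theta$ is a map, since condition 3 for $\theta^{-1}$ gives the reverse inequalities for $\theta$. By the counit law, $\Delta_I$ and $!_I$ are mutually inverse in the commutative monoid $\B(I,I)$. So $!_I$ is a map, whence ${!_I}\seq{!_I}={!_I}$ and ${!_I}=1$. It follows that $\Delta_I=1$ and $\nabla_I=1$.

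Maps are closed under composition and, by coherence of the comonoids, under $\otimes$. They include the associators, unitors and symmetries, which are invertible. They include $\Delta_X$ and $!_X$ by coherence and the cocommutative comonoid laws. So they satisfy Definition~\ref{def:cart}.
\end{proof}

Put $\wcup={!^*}\seq\Delta$ and $\wcap=\nabla\seq{!}$. For $r\colon X\to Y$ and $k\colon X\otimes Y\to I$ define
\begin{equation}\label{eq:bend}
N(r)=(r\otimes1_Y)\seq\wcap_Y,\qquad
\varepsilon(k)=(1_X\otimes\wcup_Y)\seq(k\otimes1_Y).
\end{equation}

\begin{lemma}\label{lem:bend}
$N$ and $\varepsilon$ are mutually inverse order isomorphisms between $\B(X,Y)$ and $\B(X\otimes Y,I)$.
\end{lemma}
\begin{proof}
The Frobenius, unit and counit laws give
\[
(1\otimes\wcup)\seq(\wcap\otimes1)=(1\otimes{!^*})\seq\nabla\seq\Delta\seq({!}\otimes1)=1,
\]
and symmetrically $(\wcup\otimes1)\seq(1\otimes\wcap)=1$. Hence $\varepsilon N(r)=r\seq(1\otimes\wcup)\seq(\wcap\otimes1)=r$ and $N\varepsilon(k)=(1\otimes\wcup\otimes1)\seq(1\otimes1\otimes\wcap)\seq k=k$. Both functions are monotone.
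\end{proof}

\section{From Cartesian Bicategories to Doctrines}\label{sec:R}

\begin{theorem}\label{thm:R}
For a cartesian bicategory $\B$, the functor $\RA(\B)=\B(-,I)$ is a doctrine on $\Map(\B)$, with $\delta=\wcap$. Restricting a morphism of cartesian bicategories to maps and to arrows into $I$ makes $\RA$ a functor $\CBC\to\EED$.
\end{theorem}
\begin{proof}
For $\chi\colon X\to I$, condition 3 of Definition~\ref{def:cbc} reads $\chi\le\Delta\seq(\chi\otimes\chi)$ and $\chi\le{!}$. So $!$ is the top of $\B(X,I)$. The arrow $\Delta\seq(\varphi\otimes\psi)$ lies below $\Delta\seq(\varphi\otimes{!})=\varphi$, likewise below $\psi$, and above every common lower bound $\chi$. So it is $\varphi\wedge\psi$. Precomposition with a map preserves $\top$ and $\wedge$ by the definition of a map. For maps $s,t$ with a common domain we obtain
\begin{equation}\label{eq:meet}
\varphi(s)\wedge\psi(t)=(s,t)\seq(\varphi\otimes\psi).
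\end{equation}

If a map $f$ has a right adjoint $f^*$ in $\B$, then $f^*\seq(-)$ is left adjoint to $f\seq(-)$. So the required left adjoints exist: $\exists_e$ is precomposition with $1\otimes\nabla$, and $\exists y$ is precomposition with $!^*$ in the factor named $y$. The Frobenius and counit laws give $(\Delta\otimes1)\seq(1\otimes\wcap)=\nabla$, so by~\eqref{eq:meet}
\[
\varphi(u,y)\wedge\wcap(y,y')=(1\otimes\Delta\otimes1)\seq(\varphi\otimes\wcap)=(1\otimes\nabla)\seq\varphi=\exists_e\varphi.
\]
The Beck--Chevalley condition and Frobenius reciprocity read
\begin{align*}
f\seq(1\otimes{!^*})\seq\varphi&=(1\otimes{!^*})\seq(f\otimes1)\seq\varphi,\\
(1\otimes{!^*})\seq(\Delta\otimes1)\seq(\psi\otimes\varphi)&=\Delta\seq\bigl(\psi\otimes((1\otimes{!^*})\seq\varphi)\bigr),
\end{align*}
and both hold by functoriality of $\otimes$.

A morphism in $\CBC$ preserves maps, composition and the above formulas for $\top$, $\wedge$, $\delta$ and $\exists y$. So it restricts to a morphism in $\EED$, and restriction is functorial.
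\end{proof}

\section{From Doctrines to Cartesian Bicategories}\label{sec:L}

Fix a doctrine $P$ on $\C$. Following~\cite{MR15,BSSS}, let $\LA(P)$ have the objects of $\C$, and let its arrows $X\to Y$, called \emph{relations}, be the elements of the poset $P(X\times Y)$. The tensor is $\times$ on objects. Composites, tensors and the \emph{graph} $\Gamma f$ of an arrow $f$ of $\C$ are defined by
\begin{equation}\label{eq:ops}
\begin{aligned}
(r\seq s)(x,z)&=\exists y.\,\bigl(r(x,y)\wedge s(y,z)\bigr),\\
(r\otimes r')((x,x'),(y,y'))&=r(x,y)\wedge r'(x',y'),\\
(\Gamma f)(x,y)&=\delta(fx,y).
\end{aligned}
\end{equation}
The identities, associators, unitors, symmetries and comonoids of $\LA(P)$ are the graphs of those of $\C$.

Let $r\colon X\to Y$ be a relation, $t$ a term of sort $X$ in some context, and $\varphi$ a predicate in that context extended by a new variable $y$ of sort $Y$. Define
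\[
\act{t}{r}{y}\varphi=\exists y.\,\bigl(r(t,y)\wedge\varphi\bigr).
\]
This expression binds $y$ and commutes with substitution for the other variables. The \emph{action} of $r$ is the family of monotone functions
\[
P(Y\times U)\to P(X\times U),\qquad\varphi\longmapsto\act{x}{r}{y}\varphi(y,u),
\]
indexed by the objects $U$ of $\C$.

\begin{lemma}\label{lem:act}
Let $t,t'$ be terms in a context $u$. Whenever the sorts match:
\begin{enumerate}
\item[(a)] $\act{x}{r}{y}\delta(y,z)=r(x,z)$;
\item[(b)] $\act{t}{\Gamma f}{y}\varphi(y,u)=\varphi(ft,u)$;
\item[(c)] $\act{t}{r\seq s}{z}\varphi=\act{t}{r}{y}\act{y}{s}{z}\varphi$, for $\varphi=\varphi(z,u)$;
\item[(d)] $\act{(t,t')}{r\otimes r'}{(y,y')}\varphi=\act{t}{r}{y}\act{t'}{r'}{y'}\varphi=\act{t'}{r'}{y'}\act{t}{r}{y}\varphi$, for $\varphi=\varphi(y,y',u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) are instances of the one-point rule. By Frobenius reciprocity and Lemma~\ref{lem:rules}(i), both sides of (c) equal $\exists(y,z).\,(r(t,y)\wedge s(y,z)\wedge\varphi)$, and all three terms of (d) equal $\exists(y,y').\,(r(t,y)\wedge r'(t',y')\wedge\varphi)$.
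\end{proof}

By (a), $r\le s$ if and only if the action of $r$ lies pointwise below that of $s$. \emph{Equations and inequalities between relations can therefore be checked on their actions.}

\begin{theorem}\label{thm:L}
$\LA(P)$ is a cartesian bicategory, and $\Gamma\colon\C\to\Map(\LA(P))$ is an identity-on-objects strict cartesian functor. Letting $\LA(F,b)$ send $X$ to $FX$ and $r$ to $b(r)$ makes $\LA$ a functor $\EED\to\CBC$.
\end{theorem}
\begin{proof}
The letters (b)--(d) refer to Lemma~\ref{lem:act}.

\emph{Category.} Composition and tensor are monotone by~\eqref{eq:ops}. By (c), composition of relations acts as composition of functions, so it is associative. By (b), $\Gamma f$ acts as $P_{f\times1_U}$. Hence $\Gamma1$ is a two-sided identity, and $\Gamma$ is a functor because $P$ is.

\emph{Tensor.} By (b) and (d), $\Gamma f\otimes\Gamma g$ and $\Gamma(f\times g)$ both send $\varphi$ to $\varphi(fx,gx',u)$. So they are equal, and in particular $1\otimes1=1$. By (c) and (d), $(r\seq s)\otimes(r'\seq s')$ acts as
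\[
\act{x}{r}{y}\act{y}{s}{z}\act{x'}{r'}{y'}\act{y'}{s'}{z'}.
\]
The middle two operators commute by (d), and exchanging them gives the action of $(r\otimes r')\seq(s\otimes s')$. So $\otimes$ is a functor.

Since $\Gamma$ preserves identities, composition and tensor, it transports from $\C$ the invertibility of the associators, unitors and symmetries, their coherence equations, and the laws of coherent comonoids. It also sends every arrow to a map. Naturality has to be checked against all relations, and it follows from (b)--(d). For the symmetry, $(r\otimes r')\seq\Gamma\sigma$ and $\Gamma\sigma\seq(r'\otimes r)$ apply the commuting operators $\act{x}{r}{y}$ and $\act{x'}{r'}{y'}$ to $\varphi(y',y,u)$, in opposite orders. For the associator, both sides of the naturality square send $\varphi$ to
\[
\act{x}{r}{y}\act{x'}{r'}{y'}\act{x''}{r''}{y''}\,\varphi\bigl((y,(y',y'')),u\bigr).
\]
For either unitor, both sides send $\varphi$ to $\act{x}{r}{y}\varphi(y,u)$.

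\emph{Adjoints.} Define $\nabla((x,x'),y)=\delta(x,y)\wedge\delta(x,x')$ and ${!^*}=\top\in P(I\times X)$. By the one-point rule, the actions are as follows, where $e$ and $\pi$ are as in Definition~\ref{def:eed} up to the order of factors:
\[
\begin{array}{c@{\qquad}rcl@{\qquad}l}
\Delta&\varphi(y,y',u)&\mapsto&\varphi(x,x,u)&\text{that is, }P_e,\\
\nabla&\varphi(y,u)&\mapsto&\varphi(x,u)\wedge\delta(x,x')&\text{that is, }\exists_e,\\
!&\varphi(u)&\mapsto&\varphi(u)\text{ in the context }(x,u)&\text{that is, }P_\pi,\\
!^*&\varphi(y,u)&\mapsto&\exists y.\,\varphi(y,u)&\text{that is, }\exists_\pi.
\end{array}
\]
The four inequalities in condition 1 of Definition~\ref{def:cbc} are thus the units and counits of $\exists_e\dashv P_e$ and $\exists_\pi\dashv P_\pi$.

\emph{Frobenius law.} By the table, $\nabla\seq\Delta$ sends $\varphi(y,y',u)$ to $\varphi(x,x,u)\wedge\delta(x,x')$. By (d), $1\otimes\nabla$ sends it to $\varphi(z_1,z_2,u)\wedge\delta(z_2,z_3)$, and $\Delta\otimes1$ then substitutes $(x,x,x')$ for $(z_1,z_2,z_3)$, giving the same expression. So $(\Delta\otimes1)\seq(1\otimes\nabla)=\nabla\seq\Delta$, which suffices by Remark~\ref{rem:frob}.

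\emph{Lax homomorphisms.} The relation $r\seq{!}$ sends $\varphi(u)$ to $\exists y.\,(r(x,y)\wedge\varphi(u))\le\varphi(u)$, so $r\seq{!}\le{!}$. The relations $r\seq\Delta$ and $\Delta\seq(r\otimes r)$ send $\varphi(y,y',u)$ respectively to
\begin{equation}\label{eq:lax}
\act{x}{r}{y}\varphi(y,y,u)\qquad\text{and}\qquad\act{x}{r}{y}\act{x}{r}{y'}\varphi(y,y',u).
\end{equation}
Lemma~\ref{lem:rules}(ii), with $y$ as the witness for $y'$, gives $r(x,y)\wedge\varphi(y,y,u)\le\act{x}{r}{y'}\varphi(y,y',u)$. Meeting both sides with $r(x,y)$ and applying $\exists y$ shows that the first expression in~\eqref{eq:lax} lies below the second.

\emph{Functoriality.} All the structure of $\LA(P)$ is defined from the chosen products, reindexing, $\top$, $\wedge$, $\delta$ and $\exists$. A morphism $(F,b)$ preserves each of these, so $\LA(F,b)$ is a morphism in $\CBC$. Since composition in $\EED$ is componentwise, $\LA$ is a functor.
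\end{proof}

\section{The Adjunction}\label{sec:adj}

We begin with the counit. An arrow $X\to Y$ of $\LA\RA(\B)$ is an arrow $X\otimes Y\to I$ of $\B$. So~\eqref{eq:bend} defines identity-on-objects assignments $N_\B\colon\B\to\LA\RA(\B)$ and $\varepsilon_\B\colon\LA\RA(\B)\to\B$. Since $\delta=\wcap$ in $\RA(\B)$, the definition of graph reads
\begin{equation}\label{eq:graph}
\Gamma f=(f\otimes1)\seq\wcap=N(f)\qquad\text{for every map $f$ of $\B$.}
\end{equation}

\begin{proposition}\label{prop:counit}
$N_\B$ and $\varepsilon_\B$ are mutually inverse morphisms in $\CBC$, natural in $\B$.
\end{proposition}
\begin{proof}
For $k\colon X\otimes Y\to I$ and $\varphi\colon Y\otimes U\to I$, equation~\eqref{eq:meet} and the description of $\exists y$ in $\RA(\B)$ give
\[
\act{x}{k}{y}\varphi(y,u)=(1\otimes{!^*}\otimes1)\seq(1\otimes\Delta\otimes1)\seq(k\otimes\varphi)=(\varepsilon(k)\otimes1_U)\seq\varphi.
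\]
By Lemma~\ref{lem:bend}, $N(r)$ therefore acts by precomposing with $r$ in the factor $Y$. By naturality of the symmetry of $\B$, this holds wherever that factor stands. Now Lemma~\ref{lem:act}(c) shows that $N(r)\seq N(s)$ acts by precomposing with $r\seq s$, so it equals $N(r\seq s)$. Lemma~\ref{lem:act}(d) shows that $N(r)\otimes N(s)$ acts by precomposing with $(r\otimes1)\seq(1\otimes s)=r\otimes s$, so it equals $N(r\otimes s)$.

By~\eqref{eq:graph}, $N$ preserves identities, associators, unitors, symmetries and comonoids. It preserves $\nabla$ and $!^*$ by uniqueness of adjoints. So it is a morphism in $\CBC$, and by Lemma~\ref{lem:bend} an isomorphism with inverse $\varepsilon_\B$. Naturality is the equation $F(N(r))=N(F(r))$ for $F$ in $\CBC$, which holds because $F$ preserves $\wcap$.
\end{proof}

We turn to the unit. For $\varphi\in P(X)$ put $\varphi^\flat=P_{\rho_X}(\varphi)$, where $\rho_X\colon X\times I\to X$ is the unitor. This is $\varphi$ regarded as a relation $X\to I$, that is, as a predicate of $\RA\LA(P)$. For $r\colon X\to Y$ and $\varphi\in P(Y)$, the definition of composition reads
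\begin{equation}\label{eq:flat}
r\seq\varphi^\flat=\bigl(\act{x}{r}{y}\varphi(y)\bigr)^\flat.
\end{equation}

\begin{proposition}\label{prop:unit}
The pair $\eta_P=(\Gamma,(-)^\flat)\colon P\to\RA\LA(P)$ is a morphism in $\EED$, natural in $P$. It is invertible if and only if $\Gamma\colon\C\to\Map(\LA(P))$ is full and faithful.
\end{proposition}
\begin{proof}
By~\eqref{eq:flat} and Lemma~\ref{lem:act}(b), $\Gamma f\seq\varphi^\flat=(P_f\varphi)^\flat$. So $(-)^\flat$ is a natural family of order isomorphisms, and Lemma~\ref{lem:iso} applies. As $\Gamma$ is the identity on objects, it is invertible exactly when it is full and faithful. Naturality with respect to $(F,b)$ amounts to $b(\Gamma f)=\Gamma(Ff)$ and $b(\varphi^\flat)=b(\varphi)^\flat$. Both hold because $F$ is strict cartesian and $b$ preserves reindexing and $\delta$.
\end{proof}

\begin{theorem}\label{thm:adj}
The functor $\LA\colon\EED\to\CBC$ is left adjoint to $\RA\colon\CBC\to\EED$, with unit $\eta$ and invertible counit $\varepsilon$. In particular, $\RA$ is full and faithful.
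\end{theorem}
\begin{proof}
Since $\varepsilon=N^{-1}$, the triangular equalities are
\[
\LA(\eta_P)=N_{\LA(P)}\qquad\text{and}\qquad\eta_{\RA(\B)}=\RA(N_\B).
\]
All the functors involved are the identity on objects.

For the first, $\LA(\eta_P)$ sends $r\in P(X\times Y)$ to $r^\flat$. The cap of $\LA(P)$ is the equality predicate of $\RA\LA(P)$, and $\eta_P$ preserves equality, so $\wcap=\delta^\flat$. By~\eqref{eq:flat} and Lemma~\ref{lem:act}(d), (b) and (a),
\[
N(r)=(r\otimes1)\seq\delta^\flat=\bigl(\act{x}{r}{y}\delta(y,z)\bigr)^\flat=r^\flat.
\]

For the second, the two morphisms agree on maps by~\eqref{eq:graph}. They agree on predicates $\varphi\colon X\to I$ because $\wcap_I$ is the unitor by Lemma~\ref{lem:maps}, so that $N(\varphi)=\rho_X\seq\varphi=\varphi^\flat$.
\end{proof}

\begin{example}
The following variant of an example in~\cite{BSSS} shows that the adjunction is not an equivalence. Let $\C$ be the Lawvere theory freely generated by two unary operations, and let $P$ be the doctrine on $\C$ with one predicate over each object. Exchanging the two operations gives a non-identity automorphism of $P$ that fixes the objects of $\C$. Every hom-set of $\LA(P)$ is a singleton, so $\LA$ sends this automorphism to the identity. Hence $\LA$ is not faithful.
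\end{example}

\section{The Equivalence}\label{sec:equiv}

By Proposition~\ref{prop:unit}, it remains to say when $\Gamma$ is full and faithful. The two relevant conditions and their connection with $\Gamma$ come from~\cite{MPR17,BSSS}. We derive both characterisations from one lemma.

\begin{definition}
A doctrine $P$ has \emph{comprehensive diagonals} if, for each $Y$, we have $P_{\Delta_Y}(\delta_Y)=\top$ and every $h\colon X\to Y\times Y$ with $P_h(\delta_Y)=\top$ factors uniquely through $\Delta_Y$. It satisfies the \emph{Rule of Unique Choice} if for every map $r\colon X\to Y$ of $\LA(P)$ there is $f\colon X\to Y$ in $\C$ with $r(x,fx)=\top$. The doctrines with both properties form the full subcategory $\overline{\EED}$ of $\EED$.
\end{definition}

The equation $P_\Delta(\delta)=\top$ always holds, and $\Delta$ is monic. So $P$ has comprehensive diagonals exactly when $\delta(gx,fx)=\top$ implies $g=f$.

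\begin{lemma}\label{lem:graph}
Let $r\colon X\to Y$ be a map of $\LA(P)$ and $f\colon X\to Y$ an arrow of $\C$. Then $r=\Gamma f$ if and only if $r(x,fx)=\top$.
\end{lemma}
\begin{proof}
If $r=\Gamma f$, then $r(x,fx)=\delta(fx,fx)=\top$. For the converse, the two expressions in~\eqref{eq:lax} are equal because $r$ is a map. Take $\varphi=\delta(y,z)\wedge\delta(y',z')$, with parameters $u=(z,z')$. The one-point rule reduces their equality to
\[
r(x,z)\wedge\delta(z,z')=r(x,z)\wedge r(x,z').
\]
If $r(x,fx)=\top$, substituting $fx$ for $z$ leaves $\delta(fx,z')=r(x,z')$, that is, $\Gamma f=r$.
\end{proof}

\begin{theorem}\label{thm:equiv}
The unit $\eta_P$ is invertible if and only if $P$ lies in $\overline{\EED}$. Every $\RA(\B)$ lies in $\overline{\EED}$, and $\LA\dashv\RA$ restricts to an adjoint equivalence $\overline{\EED}\simeq\CBC$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:graph}, the Rule of Unique Choice says that every map is a graph, that is, that $\Gamma$ is full. Taking $r=\Gamma g$ in the lemma shows that $\Gamma g=\Gamma f$ if and only if $\delta(gx,fx)=\top$. So $P$ has comprehensive diagonals if and only if $\Gamma$ is faithful. Proposition~\ref{prop:unit} now gives the first claim.

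Since $\eta_{\RA(\B)}=\RA(N_\B)$ is invertible, $\RA(\B)$ lies in $\overline{\EED}$. The adjunction therefore restricts to this full subcategory, where both its unit and its counit are invertible.
\end{proof}

\section{Conclusion}

We have proved the adjunction and the equivalence of~\cite{BSSS} from the four identities of Lemma~\ref{lem:act}. Variables alone would shorten the formulas of the original argument but leave its intermediate results to be proved. The action removes the need for them. We never define the converse of a relation, show that arrows of $\C$ respect $\delta$, construct right adjoints for arbitrary graphs, or identify maps with left adjoints. The decomposition $\delta_{X\times Y}=\delta_X\otimes\delta_Y$, on which several calculations of~\cite{BSSS} rest, becomes the observation that both sides act as the identity. Once Lemma~\ref{lem:act} is available, the adjointness axioms, the Frobenius law and the first triangular equality each take a few lines.

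The argument uses the posetal setting, in which an inequality carries no data and can be tested on a single predicate. It does not reprove the more general results of~\cite{Lawler,Nasu} on arbitrary fibrations, where the 2-cells between relations would also have to be represented.

\end{document}
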